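\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Sharp computable criteria for ballisticity in elliptic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks in i.i.d.\ elliptic environments on $\Z^d$, $d\ge2$, under Sznitman's condition $(T')$. We give a criterion for ballisticity which asks that one integral of the single-site law be finite and that a weighted perimeter of finite sets be at least one. It contains the planar criterion of Ram\'irez and Ribeiro, extends it to every dimension, includes the critical exponent, and is optimal for every choice of exponents. In the plane, and in a product form in all dimensions, it needs no negative moment of any individual jump probability. For laws with regular lower tails we also prove that the walk is ballistic if and only if it leaves each set of an explicit finite list in finite mean time.
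\end{abstract}
\maketitle

\section{Introduction}

A directionally transient random walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, can have zero speed when its jump probabilities are not bounded away from zero, because a few sites may hold it for a time of infinite mean. One would like to decide from the law at a single site whether this happens. Uniformly elliptic environments have no such traps. There ballisticity follows from the conditions of \cite{Sz01,Sz02,BDR14}, and a recent preprint \cite{OAI26} derives it from directional transience alone. For elliptic environments, sufficient conditions were found in \cite{CR14,BRS16,FK16,RR22}. All of them assume a negative moment for each jump probability, and all of them exclude the critical case, in which the exit time from a trap is integrable but has no higher moment.

The first result of this article is a single-site criterion, condition $(Y)$, which is valid in every dimension and is free of these two restrictions. The second result concerns laws with regular lower tails, for which we obtain a finite test that is both necessary and sufficient.

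\subsection{Ballisticity conditions in the elliptic setting}
Let $U=\{\pm e_1,\dots,\pm e_d\}$, with $d\ge2$. Under $\P$, the probability vectors $\omega(x)=(\omega(x,e))_{e\in U}$, $x\in\Z^d$, are i.i.d. We always assume \emph{ellipticity}: $\omega(x,e)>0$ almost surely. The quenched law $P_{x,\omega}$ is that of the Markov chain $(X_n)$ started at $x$ which jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The annealed law is $P_x=\E P_{x,\omega}$. We write $\|\cdot\|$ for the supremum norm, $B_n(z)=\{x:\|x-z\|\le n\}$, $B_n=B_n(0)$, and $T_A$ for the exit time from $A$. The walk is \emph{ballistic in direction} $\ell\in\mathbb S^{d-1}$ if $X_n/n\to v$, $P_0$-a.s., for a deterministic $v$ with $v\cdot\ell>0$.

Condition $(T')|\ell$ holds if, for each $\gamma\in(0,1)$ and all $\ell'$ near $\ell$,
\[
\limsup_{L\to\infty}L^{-\gamma}\log P_0\bigl(\text{the walk leaves }\{|x\cdot\ell'|\le L\}\text{ on the side }x\cdot\ell'<0\bigr)<0 .
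\]
Condition $(E)_0$ says that every $\omega(0,e)$ has a finite negative moment. The polynomial condition $(P)_M^\ell$ asks that the walk leave one large box, of length $L$, through its front with probability at least $1-L^{-M}$. The required size depends only on $d$ and on a bound for a negative moment (see \cite{BRS16}). By \cite[Theorem 1.1]{CR14}, under $(E)_0$ and for $M\ge15d+5$, conditions $(P)^\ell_M$ and $(T')|\ell$ are equivalent. So our standing hypothesis $(T')|\ell$ follows from the pair $(E)_0$, $(P)_M^\ell$ used in the works below.

Under this pair of hypotheses, ballisticity is known in the following cases.
\begin{itemize}
\item Condition $(E')_1$ of \cite{CR14,BRS16}: $\E\prod_e\omega(0,e)^{-\alpha(e)}<\infty$ for positive exponents with $2\sum_e\alpha(e)-\max_e(\alpha(e)+\alpha(-e))>1$.
\item Condition $(K)_1$ of Fribergh and Kious \cite{FK16}, which involves the environment in a unit hypercube. They conjectured that integrability of the exit time from the unit hypercube is the exact condition.
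\item Condition $(X)_1$ of Ram\'irez and Ribeiro \cite[Theorem 1]{RR22}, for $d=2$. It consists of several families of single-site integrals and of strict inequalities attached to an edge, a wedge and a square.
\item Condition $(B)$ of \cite[Theorem 2]{RR22}, which each of the above implies: $E_0T_{B_R}^{1+\varepsilon}<\infty$ for some $\varepsilon>0$ and some $R$ exceeding an explicit bound of order $1/\varepsilon$.
\end{itemize}
In the other direction, \cite[Proposition 1.1]{RR22} states that in an elliptic i.i.d.\ environment
\begin{equation}\label{eq:zero}
\text{a directionally transient walk with $E_0T_{B_R}=\infty$ for some $R$ has zero speed.}
\end{equation}

\subsection{Main results}
A \emph{weight} is a nondecreasing function $w$ from the subsets of $U$ to $[0,\infty)$ with $w(\emptyset)=0$. One should think of $w(I)$ as the exponent that it costs to block all the directions of $I$ at one site. Given a positive probability vector $p$, list the directions so that $p(f_1)\le\dots\le p(f_{2d})$, put $I_j=\{f_1,\dots,f_j\}$, and define
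\begin{equation}\label{eq:W}
W_w(p)=\exp\int_0^\infty w\bigl(\{e:p(e)\le\ee^{-s}\}\bigr)\,ds=\prod_{j=1}^{2d}p(f_j)^{w(I_{j-1})-w(I_j)}\ \ge 1.
\end{equation}
A \emph{shape} is a finite connected subset of $\Z^d$ with at least two sites. Set
\[
\partial_xA=\{e\in U:x+e\notin A\},\qquad \per_w(A)=\sum_{x\in A}w(\partial_xA),\qquad \kappa(w)=\min_{A\text{ a shape}}\per_w(A).
\]
The minimum is attained because $w$ takes finitely many values. An \emph{orthant} is a set $\sigma\subset U$ containing exactly one of $\pm e_i$ for each $i$. We call $w$ \emph{admissible} in each of the following cases:
\begin{enumerate}
\item[(a)] $d=2$;
\item[(b)] $w(\{e\})>0$ and $w(\{e'\})>0$ for two orthogonal directions $e,e'$;
\item[(c)] $w(I)=\sum_{\sigma\subset I}\alpha_\sigma$ for some numbers $\alpha_\sigma\ge0$ indexed by the orthants.
\end{enumerate}
We say that \emph{condition $(Y)_a$} holds if some admissible weight satisfies
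\[
\E\,W_w(\omega(0))<\infty\qquad\text{and}\qquad\kappa(w)\ge a .
\]

\begin{theorem}\label{thm:Y}
Consider a random walk in an i.i.d.\ elliptic environment on $\Z^d$, $d\ge2$, satisfying $(T')|\ell$ and $(Y)_1$. Then the walk is ballistic in direction $\ell$.
\end{theorem}

In case (b) only finitely many shapes are needed to compute $\kappa(w)$ (Lemma \ref{lem:lines}). In the other two cases the condition is fully explicit. Write $Q_I=\max_{e\in I}\omega(0,e)$.

\begin{corollary}\label{cor:explicit}
Under $(T')|\ell$, each of the following implies ballisticity.
\begin{enumerate}
\item[(i)] $d\ge2$, and $\E\prod_\sigma Q_\sigma^{-\alpha_\sigma}<\infty$ for some $\alpha_\sigma\ge0$ with $\sum_\sigma\alpha_\sigma\ge1$.
\item[(ii)] $d=2$, and there are exponents $\alpha_\sigma,\beta_e$ such that, whenever $e\notin\sigma$,
\[
0\le\alpha_\sigma\le\beta_e\qquad\text{and}\qquad\E\bigl[Q_{U\setminus\{e\}}^{\alpha_\sigma-\beta_e}\,Q_\sigma^{-\alpha_\sigma}\bigr]<\infty,
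\]
and such that, for all orthogonal $e,e'$,
\[
\beta_e+\beta_{-e}\ge1,\qquad \alpha_{\{e,e'\}}+\beta_e+\beta_{e'}\ge1,\qquad \sum_\sigma\alpha_\sigma\ge1 .
\]
\end{enumerate}
\end{corollary}

Condition $(X)_1$ implies (i) with a strict inequality, so part (i) alone contains Theorem 1 of \cite{RR22}. Theorem \ref{thm:Y} also contains the criterion $(E')_1$. Both facts are checked in Section \ref{sec:sharp}. The next corollary shows that $\kappa(w)$ is the right quantity.

\begin{corollary}\label{cor:sharp}
Suppose that $\omega(0)$ has a density on the simplex lying between two positive multiples of $\prod_{\emptyset\ne I\subsetneq U}(\sum_{e\in I}p(e))^{\gamma_I}$, where the real numbers $\gamma_I$ satisfy
\[
b(J):=|J|+\sum_{\emptyset\ne I\subset J}\gamma_I>0\qquad\text{for }\emptyset\ne J\subsetneq U.
\]
Put $w(I)=\min\{b(J):I\subset J\subsetneq U\}$ for $\emptyset\ne I\subsetneq U$, and $w(U)=\max_{I\ne U}w(I)$. Under $(T')|\ell$, the walk is ballistic if and only if $\kappa(w)>1$.

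Moreover, for every weight $w$ with $\kappa(w)<1$ there is a law satisfying $(E)_0$, $(T')|e_1$ and $\E W_w(\omega(0))<\infty$ for which the speed is zero.
\end{corollary}

For the second result we impose a regularity condition on the lower tails. For $y\in(0,1]^U$ and $b\ge2$ let
\[
\mu_b(y)=\P\bigl(y_e/b\le\omega(0,e)\le by_e\text{ for all }e\bigr).
\]
Let $\eta:U\to[0,\infty)$ be at least $\eta_*>0$ in two orthogonal directions. We regard $\eta$ as the weight $\eta(I)=\sum_{e\in I}\eta(e)$. \emph{Condition $(R)_\eta$} holds if there is $b\ge2$ such that
\begin{equation}\label{eq:R}
\mu_2\bigl((\theta_ey_e)_e\bigr)\le b\,\mu_b(y)\prod_e\theta_e^{\eta(e)}
\end{equation}
for all $y,\theta\in(0,1]^U$ such that $\theta_e=1$ whenever $\eta(e)=0$. In words, making a jump probability smaller has a polynomial cost, whatever the sizes of the others. The exponent $\eta_*$ may be arbitrarily small.

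\begin{theorem}\label{thm:iff}
Consider a random walk in an i.i.d.\ elliptic environment on $\Z^d$, $d\ge2$, satisfying $(T')|\ell$ and $(R)_\eta$. Let $R=\lfloor1/\eta_*\rfloor$. The following are equivalent:
\begin{enumerate}
\item[(i)] the walk is ballistic in direction $\ell$;
\item[(ii)] $E_0T_{B_R}<\infty$;
\item[(iii)] $E_0T_A<\infty$ for each of the finitely many shapes $A\ni0$ with $\per_\eta(A)\le1$.
\end{enumerate}
If they fail, the speed is zero.
\end{theorem}

For these laws the gap between condition $(B)$ and \eqref{eq:zero} is thus closed, in a box of fixed size. One consequence is the conjecture of \cite{FK16} for the following class, critical case included.

\begin{corollary}\label{cor:indep}
Let $\omega(0,e)=\xi_e/\sum_f\xi_f$, where the $\xi_e\in(0,1]$ are independent and $F_e(s)=\P(\xi_e\le s)$ is regularly varying at $0$ with index $a_e>0$. Under $(T')|\ell$, the walk is ballistic if and only if
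\begin{equation}\label{eq:indep}
\int_0^1F_{e_i}(s)F_{-e_i}(s)\prod_{e\perp e_i}F_e(s)^2\,\frac{ds}{s^2}<\infty\qquad\text{for }1\le i\le d.
\end{equation}
\end{corollary}

We also extend the central limit theorem that \cite{RR22} proves in the plane under $(X)_2$.

\begin{theorem}\label{thm:clt}
Assume $(T')|\ell$ and $(Y)_a$ for some $a>2$. Then $n^{-1/2}(X_{\lfloor n\cdot\rfloor}-\lfloor n\cdot\rfloor v)$ converges in law to a Brownian motion with deterministic nondegenerate covariance, both under $P_0$ and, for $\P$-a.e.\ $\omega$, under $P_{0,\omega}$.
\end{theorem}

We do not obtain a necessary and sufficient condition valid for every elliptic law, and we do not weaken $(T')$ to directional transience.

Section \ref{sec:local} bounds the depth of a trap in terms of $W_w$. Section \ref{sec:proofs} proves the three theorems. Section \ref{sec:sharp} proves the corollaries and compares the criteria. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on the radius $r$.

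\section{Local trapping and weighted perimeter}\label{sec:local}

For a finite set $A\ni0$, let $G_A$ be the quenched mean number of visits to $0$ before $T_A$, starting from $0$. Thus $1/G_A$ is the probability of leaving $A$ before returning to $0$. Put $G_r=G_{B_r}$, and define $G$ in the same way with $A=\Z^d$.

We bound $G_r$ by integrating the perimeter over the level sets of a harmonic function. This is dual to the use of flows in \cite{BRS16,RR22}. For the critical case it is essential that only $O(r)$ sites enter the bound. We therefore write $\per_w(A;\Gamma)=\sum_{x\in A\cap\Gamma}w(\partial_xA)$ and look for a small set $\Gamma$ which sees enough perimeter.

\begin{lemma}\label{lem:lines}
Suppose that $w(\{e\}),w(\{e'\})\ge\eta_*>0$ with $e\perp e'$. Let $\Gamma_{R,r}$ be the set of sites of $B_r$ on the lines parallel to $e$ or $e'$ that meet $B_R$. Let $A$ be a shape with $0\in A\subset B_r$. If $A\subset B_R$, then $\per_w(A;\Gamma_{R,r})=\per_w(A)$. Otherwise $\per_w(A;\Gamma_{R,r})\ge(R+1)\eta_*$.
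\end{lemma}
\begin{proof}
The first case is clear. In the second, some coordinate takes $R+1$ values on $A\cap B_R$. One of $e,e'$, say $e$, is orthogonal to that coordinate axis, so $A\cap B_R$ meets $R+1$ lines parallel to $e$. The last site $x$ of $A$ on each of them has $e\in\partial_xA$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $w$ be admissible. For each $r\ge1$ there is a collection $\mathcal G_r$ of at most $C^r$ subsets of $B_r$, each with at most $Cr$ sites, with the following property. For every nested family of shapes $A$ with $0\in A\subset B_r$, some $\Gamma\in\mathcal G_r$ satisfies $\per_w(A;\Gamma)\ge\kappa(w)$ for all members $A$ of the family.

In case (c), $\kappa(w)=\sum_\sigma\alpha_\sigma$. If $d=2$, then $\kappa(w)$ is attained by a subset of the unit square, that is, by an edge, a wedge or the square.
\end{lemma}
\begin{proof}
In case (b), use the single set $\Gamma_{R,r}$ with $(R+1)\eta_*\ge\kappa(w)$.

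For the other cases we use monotone paths, like those produced by the orthogonal rule of \cite{RR22}. Call $y\in A$ a \emph{$\sigma$-corner} of $A$ if $\sigma\subset\partial_yA$. Let $x$ belong to some member of the family. Starting from $x$, take steps in $\sigma$ inside the smallest such member until a $\sigma$-corner of it is reached. Continue inside the next member, and so on. The resulting path $\pi(x,\sigma)$ has at most $2dr$ steps. For every member $A\ni x$, it runs inside $A$ up to a $\sigma$-corner of $A$. There are at most $C^r$ monotone paths in $B_r$.

In case (c) take $\Gamma=\bigcup_\sigma\pi(0,\sigma)$. Then $\per_w(A;\Gamma)\ge\sum_\sigma\alpha_\sigma$, which is the perimeter of the unit hypercube.

Now let $d=2$, and name the directions N, S, E, W. Put in $\Gamma$ the sites of $B_r$ on the two axes. A member contained in an axis is a segment, and its two ends contribute the perimeter of an edge. If there are other members, the smallest of them contains three sites of some unit square. The centre of that square divides $\Z^2$ into four quadrants $V_\sigma$, and each of these other members meets at least three quadrants. For each quadrant $V_\sigma$ met by some member, choose $x_\sigma\in V_\sigma$ in the smallest member that meets it. Add to $\Gamma$ the paths $\pi(x_\sigma,\sigma')$ for all $\sigma'$. There are at most sixteen of them.

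If $A$ meets all four quadrants, the paths $\pi(x_\sigma,\sigma)\subset V_\sigma$ provide four distinct corners, one of each type. They contribute at least the perimeter of the square.

Suppose instead that $A$ misses one quadrant, say $V_{\rm NE}$. The paths from $x_{\rm NW}$ provide an NW-corner $y$ and an NE-corner $y'$ of $A$. Both lie in $V_{\rm NW}$, since a path in $A$ cannot enter $V_{\rm NE}$. Likewise we get an SE-corner $z$ and an NE-corner $z'$ in $V_{\rm SE}$, and an SW-corner $x$ in $V_{\rm SW}$. If $y\ne y'$ or $z\ne z'$, we again have four distinct corners of the four types. Otherwise
\[
\partial_yA\supset\{{\rm N,E,W}\},\qquad\partial_zA\supset\{{\rm N,E,S}\},\qquad\partial_xA\supset\{{\rm S,W}\},
\]
and these three sites contribute at least the perimeter of a wedge.

The claims about $\kappa(w)$ follow by applying these bounds to a family with one member.
\end{proof}

Fix $r\ge1$. Let $h_r(x)$ be the quenched probability, starting from $x$, of leaving $B_r$ without visiting $0$. Then $h_r(0)=0$, $h_r=1$ outside $B_r$, $h_r$ is positive and harmonic on $B_r\setminus\{0\}$, and
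\begin{equation}\label{eq:h0}
\sum_e\omega(0,e)h_r(e)=1/G_r .
\end{equation}
Put $\psi(x)=-\log h_r(x)$ for $x\ne0$, and $\psi(0)=\log G_r$. By harmonicity and \eqref{eq:h0},
\begin{equation}\label{eq:grad}
\omega(x,e)\le\exp\bigl(\psi(x+e)-\psi(x)\bigr)\qquad\text{if }x\in B_r\text{ and }x+e\ne0 .
\end{equation}
For $0\le s<\log G_r$ let $A_s=\{\psi>s\}$, so that $0\in A_s\subset B_r$. Each $A_s$ is a shape. Indeed, it contains a neighbour of $0$ by \eqref{eq:h0}, and a component not containing $0$ would violate the minimum principle for $h_r$.

\begin{proposition}\label{prop:depth}
If $w$ is admissible, then $G_r^{\kappa(w)}\le\max_{\Gamma\in\mathcal G_r}\prod_{x\in\Gamma}W_w(\omega(x))$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:few} to the family $(A_s)$. If $x\in A_s$, then \eqref{eq:grad} gives
$\partial_xA_s\subset\{e:\omega(x,e)\le\ee^{-(\psi(x)-s)}\}$. Since $w$ is nondecreasing,
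\[
\kappa(w)\log G_r\le\int_0^{\log G_r}\per_w(A_s;\Gamma)\,ds\le\sum_{x\in\Gamma}\log W_w(\omega(x)).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:Y}, \ref{thm:iff} and \ref{thm:clt}}\label{sec:proofs}

Throughout this section we assume $(T')|\ell$. We use the following facts from \cite{SZ99,Z02,Sz02}, which require only ellipticity (see \cite[Section 2.1]{CR14} and \cite[Section 2.1]{FK16}). The walk is transient in direction $\ell$. There are regeneration times $0=\tau_0<\tau_1<\cdots$ such that the increments of the path on the intervals $[\tau_{k-1},\tau_k]$ are independent under $P_0$, and identically distributed for $k\ge2$. For $k\ge1$ we have $(X_{\tau_k}-X_{\tau_{k-1}})\cdot\ell\ge1$, and $X_n\cdot\ell\ge X_{\tau_k}\cdot\ell$ for $n\ge\tau_k$. The radii $X^{*(k)}=\max_{\tau_{k-1}\le n\le\tau_k}\|X_n-X_{\tau_{k-1}}\|$ satisfy
\begin{equation}\label{eq:radius}
P_0(X^{*(k)}>n)\le C_\gamma\exp(-n^\gamma)\qquad\text{for every }\gamma\in(0,1).
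\end{equation}
Finally, with $\bar v=E_0[X_{\tau_2}-X_{\tau_1}]$, we have $X_n/n\to v=\bar v/E_0[\tau_2-\tau_1]$ almost surely. In particular, either $v=0$ or $v\cdot\ell>0$.

\subsection{Escape estimate}
Call a function of $r$ \emph{negligible} if it is $O(\ee^{-Kr})$ for every $K$. The next proposition replaces the attainability estimates of \cite{FK16,RR22}. Its part (c) allows $O(r)$ sites to be tilted by a function that is merely integrable.

\begin{proposition}\label{prop:escape}
There are constants $C_0,r_0$ and events $\cB_r$, for integers $r\ge r_0$, with the following properties.
\begin{enumerate}
\item[(a)] If none of $\cB_r,\cB_{2r},\cB_{4r},\dots$ occurs, then $G\le\ee^{C_0r}G_r$.
\item[(b)] $\cB_r$ is determined by the environment in $B_{r^4}\setminus B_L$, where $L=\lfloor r^{1/(d+5)}\rfloor$.
\item[(c)] Let $W\ge1$ satisfy $\E W(\omega(0))<\infty$, and let $C_2>0$. Then
\[
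\max\Bigl\{\E\Bigl[\one_{\cB_r}\prod_{x\in\Gamma}W(\omega(x))\Bigr]:\Gamma\subset B_{2r},\ |\Gamma|\le C_2r\Bigr\}
\]
is negligible. In particular, $\P(\cB_r)$ is negligible.
\end{enumerate}
\end{proposition}

We first prove a crude Harnack inequality. Percolation and the maximum principle were combined for a similar purpose in \cite{BCDG}, for balanced environments. Call $x$ \emph{$\varepsilon$-closed} if $\min_e\omega(x,e)<\varepsilon$. Two sites are \emph{$*$-adjacent} if they are at distance one for $\|\cdot\|$. Paths and connectivity without a star refer to nearest neighbours. Call $B_n(z)$ \emph{$\varepsilon$-permeable} if every $*$-connected subset of $B_{5n}(z)$ with at most $8dn$ sites contains fewer than $n$ sites that are $\varepsilon$-closed.

\begin{lemma}\label{lem:harnack}
There is $C_1=C_1(d)$ such that the following hold for $n\ge1$ and $\varepsilon\in(0,1)$.
\begin{enumerate}
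\item[(i)] If the sites are independent and each is $\varepsilon$-closed with probability at most $p$, then $B_n(z)$ fails to be $\varepsilon$-permeable with probability at most $(C_1p)^n$.
\item[(ii)] If $B_n(z)$ is $\varepsilon$-permeable and $h\ge0$ is harmonic at every site of $B_{5n}(z)$, then $h(x)\ge\varepsilon^{C_1n}h(y)$ for all $x,y\in B_n(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a union bound. There are at most $C^n$ relevant $*$-connected sets, and each has at most $2^{8dn}$ subsets.

For (ii) take $z=0$. By the maximum principle there are paths $\pi_x,\pi_y$ in $B_{3n}$, from $x$ and from $y$ to the sphere of radius $3n$, with $h\le h(x)$ on $\pi_x$ and $h\ge h(y)$ on $\pi_y$. By a cluster we mean a $*$-connected component of closed sites that meets $B_{3n}$. Each cluster $K$ has fewer than $n$ sites. So its hull $\hat K$, the complement of the infinite component of $\Z^d\setminus K$, has diameter less than $n$.

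We claim that $\pi_x$ has a site $x'$ lying in no hull. If $\pi_x$ meets some hull, let $\hat K$ be maximal for inclusion among the hulls it meets. Since $\pi_x$ has diameter at least $2n$, it has a site $x'\notin\hat K$ adjacent to $\hat K$, hence adjacent to $K$. Suppose that $x'\in\hat K'$ for another cluster $K'$. The sites within distance one of $K$ form a connected set which contains $x'$ and avoids $K'$. Hence $K\subset\hat K'$, so $\hat K\subsetneq\hat K'$, contradicting maximality. In the same way, $\pi_y$ has a site $y'$ lying in no hull.

Join $x'$ to $y'$ by a path $\pi\subset B_{3n}$ with at most $6dn+1$ sites. The clusters meeting $\pi$ have fewer than $n$ sites in total. Otherwise, adding such sites to $\pi$ one at a time would produce a set that contradicts permeability. For each such cluster $K$, the set of sites outside $\hat K$ that are $*$-adjacent to $K$ is connected (Kesten's boundary lemma \cite{K86}, see also \cite{T13}), and none of its sites is closed. Treating the clusters in turn, replace the part of the path between its first and last visits to $K$ by a path in this set. After erasing loops, we obtain a path in $B_{5n}$ from $x'$ to $y'$ with no closed site and with at most $6dn+1+3^dn$ sites. Along each of its steps $h$ grows by a factor at most $1/\varepsilon$. Therefore $h(x)\ge h(x')\ge\varepsilon^{C_1n}h(y')\ge\varepsilon^{C_1n}h(y)$.
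\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
As in the atypical exit estimates of \cite{Sz01,CR14}, we offer the walk many independent routes. Throughout, $r$ is large.

\smallskip\noindent\emph{Step 1: fast and blocked sites.}
Let $L'=\lceil L^{2/3}\rceil$ and $m=\lfloor L/(2\|\bar v\|)\rfloor$, and let $u$ be a lattice point nearest to $m\bar v$. Fix $\varepsilon_0\in(0,1)$ with $C_1\P(0\text{ is $\varepsilon_0$-closed})\le1/2$. Call $z$ \emph{fast} if $B_L(z)$ and $B_{L'}(z+u)$ are $\varepsilon_0$-permeable and
\[
P_{z,\omega}\bigl(\text{the walk reaches }B_{L'}(z+u)\text{ before leaving }B_L(z)\bigr)\ge1/2 .
\]
Otherwise call $z$ \emph{slow}. Call $z$ \emph{blocked} if $B_L(z)$ is not $r^{-1}$-permeable. These properties depend only on the environment in $B_{5L}(z)$.

By \eqref{eq:radius} and the inequalities of Doob and Rosenthal, with $P_0$-probability $1-O(L^{-N})$ for every $N$ we have $\|X_{\tau_k}-k\bar v\|\le L'/2$ and $X^{*(k)}\le L'$ for all $1\le k\le m$. On that event the walk reaches $B_{L'}(u)$ before leaving $B_L$. Markov's inequality and Lemma \ref{lem:harnack}(i) give
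\begin{equation}\label{eq:slow}
\P(z\text{ is slow})\le r^{-d-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the event $\cB_r$.}
Choose $e\in U$ not parallel to $\bar v$. Since $u/\|u\|\to\bar v/\|\bar v\|$, there is an integer $M$, independent of $r$, with $\|MLe+tu\|>10L$ for all real $t$. We use two kinds of \emph{tracks}:
\begin{align*}
\text{spheres:}\quad&S_j=\{x:\|x\|=j\},&&r/2\le j\le r,\quad j\in11L\Z;\\
\text{rays:}\quad&\{iMLe+ku:k=0,\dots,\lfloor r/L'\rfloor\},&&1\le i\le r/(2ML).
\end{align*}
There are at least $cr/L$ tracks of each kind. Each has at most $r^d$ sites, all at distance more than $10L$ from $0$. Tracks of the same kind have disjoint $5L$-neighbourhoods. A track is \emph{clear} if it has no blocked site and at most $L^{d+3}$ slow sites.

Let $\beta=1/(4d+20)$ and $F_r=\{y\in B_{r^3}:y\cdot\ell\ge r^{1+\beta}\}$. The last site $y$ of each ray satisfies $y\cdot\ell\ge crL^{1/3}$, and so lies in $F_r$. Let $\mathcal D_r$ be the event that, for some $y\in F_r$,
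\begin{equation}\label{eq:D}
P_{y,\omega}\bigl(\text{the walk reaches }F_{2r}\text{ before entering }B_{2r}\text{ or leaving }B_{8r^3}\bigr)<1-1/r .
\end{equation}
Let $\cB_r$ be the event that $\mathcal D_r$ occurs, or no sphere is clear, or no ray is clear. Property (b) is immediate.

\smallskip\noindent\emph{Step 3: proof of (a).}
Let $h(x)$ be the quenched probability of never visiting $0$, starting from $x$. It is harmonic away from $0$. Since none of $\mathcal D_r,\mathcal D_{2r},\dots$ occurs, the strong Markov property gives $h\ge\prod_{i\ge0}(1-2^{-i}/r)\ge1/2$ on $F_r$. By ellipticity, $\phi=-\log h$ is then finite away from $0$.

Let $z$ lie on a clear track. By Lemma \ref{lem:harnack}(ii), the oscillation of $\phi$ on $B_L(z)$ is at most $C_1L\log r$. If $z$ is fast, this oscillation is at most $CL$. In that case also $h(z)\ge\frac12\min_{B_{L'}(z+u)}h$, whence $\phi(z)\le\phi(z+u)+CL'$. In a chain of distinct sites of a clear track, with steps of norm at most $L$, the slow sites thus change $\phi$ by at most $C_1L^{d+4}\log r\le r$ in total.

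Summing along a clear ray gives $\phi\le Cr$ at its first site, which lies in $B_{r/2}$. Let $S_j$ be a clear sphere. The maximum principle gives $\min_{S_j}\phi\le Cr$. Any two sites of $S_j$ are joined by a self-avoiding path in $S_j$ with at most $Cr$ steps. Taking every $L$-th site of this path shows that $\phi$ oscillates by at most $Cr$ on $S_j$. Hence $\max_{S_j}\phi\le C_0r$. The walk from $0$ reaches $S_j$ before returning to $0$ with probability at least $1/G_r$, so $1/G\ge\ee^{-C_0r}/G_r$.

\smallskip\noindent\emph{Step 4: proof of (c).}
Let $\P^\Gamma$ be the product measure whose density with respect to $\P$ is proportional to $\prod_{x\in\Gamma}W(\omega(x))$. The normalizing constant is at most $C^r$. So it suffices to show that $\P^\Gamma(\cB_r)$ is negligible, uniformly in $\Gamma$.

The event $\mathcal D_r$ does not depend on the environment in $B_{2r}$, so $\P^\Gamma(\mathcal D_r)=\P(\mathcal D_r)$. Start the walk at $y\in F_r$, let $k=\lceil(2r)^{1+\beta}\rceil$, and suppose that the first $k$ regeneration radii are at most $r^{1+\beta/2}$. Up to time $\tau_k$ the walk then stays in $B_{2r^3}$ and satisfies $X_n\cdot\ell\ge r^{1+\beta}-\sqrt d\,r^{1+\beta/2}>2\sqrt d\,r$. Also $X_{\tau_k}\in F_{2r}$. So the event in \eqref{eq:D} occurs. By \eqref{eq:radius} with $\gamma$ close to $1$, its annealed probability of failure is negligible. Markov's inequality and a union bound over $y$ show that $\P(\mathcal D_r)$ is negligible.

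Now fix one kind of track. Discard the tracks whose $5L$-neighbourhood contains more than $L^2$ sites of $\Gamma$. At most $C_2r/L^2$ are discarded, so at least $cr/L$ remain. Consider a remaining track.

Under $\P^\Gamma$, each site is $r^{-1}$-closed with probability at most
\[
p_r=\E\bigl[W(\omega(0));\ 0\text{ is $r^{-1}$-closed}\bigr],
\]
and $p_r\to0$ by dominated convergence. So the track has a blocked site with probability at most $r^d(C_1p_r)^L$.

At most $(10L+1)^dL^2$ sites of the track are within distance $5L$ of $\Gamma$. If the track has more than $L^{d+3}$ slow sites, we can therefore select $L$ of them at mutual distances greater than $10L$ and at distance greater than $5L$ from $\Gamma$. By independence and \eqref{eq:slow}, this has probability at most $(r^dr^{-d-1})^L=r^{-L}$.

Hence the track fails to be clear with probability at most $\ee^{-K_rL}$, where $K_r\to\infty$ does not depend on $\Gamma$. The remaining tracks are independent, so they all fail with probability at most $\ee^{-cK_rr}$.
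\end{proof}

\subsection{From the escape estimate to positive speed}
Let $r_n=2^nr_0$, and set
\[
Z_0=\ee^{C_0r_0}G_{r_0},\qquad Z_n=\ee^{C_0r_n}G_{r_n}\one_{\cB_{r_{n-1}}}\quad(n\ge1).
\]
Almost surely only finitely many $\cB_{r_n}$ occur. Applying Proposition \ref{prop:escape}(a) just after the last of them gives
\begin{equation}\label{eq:Z}
G\le\sum_{n\ge0}Z_n .
\end{equation}

\begin{lemma}\label{lem:speed}
If $\E[G_{2r};\cB_r]$ is negligible and $\E G_{r_0}<\infty$, then the walk is ballistic in direction $\ell$.
\end{lemma}
\begin{proof}
We may assume that every $\E Z_n$ is finite, since in both applications $\E G_r<\infty$ for all $r$. To see that this holds in general, note that (a) with $r=r_0$ can be replaced by (a) at any larger dyadic scale $r_n$; the finitely many terms before that scale are covered by the definition of negligible, which gives $\E[G_{2r};\cB_r]\le C_K\ee^{-Kr}$ for all $r\ge r_0$.

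Let $\mathcal R$ be the range of the walk. The walk does not visit $B_N$ after $\tau_k$ once $k>\sqrt d\,N$. So \eqref{eq:radius} gives $E_0|\mathcal R\cap B_N|\le CN$ for $N\ge1$.

Put $R_n=r_n^4$, and let $G(x),Z_n(x)$ be the translates of $G,Z_n$ to $x$. The variable $Z_n(x)$ depends only on the environment in $B_{R_n}(x)$. The quenched probability of ever visiting this box does not depend on the environment in it. By \eqref{eq:Z} and independence,
\begin{align*}
E_0T_{B_N}&\le\sum_{x\in B_N}\E\bigl[P_{0,\omega}(x\in\mathcal R)\,G(x)\bigr]
\le\sum_n\E Z_n\sum_{x\in B_N}P_0\bigl(\mathcal R\cap B_{R_n}(x)\ne\emptyset\bigr)\\
&\le C\sum_n(2R_n+1)^d(N+R_n)\,\E Z_n\le CN .
\end{align*}
By Fatou's lemma, $\liminf_NT_{B_N}/N<\infty$ almost surely. This excludes $v=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:Y} and \ref{thm:clt}}
Assume $(Y)_a$ with weight $w$. By Proposition \ref{prop:depth} and Lemma \ref{lem:few},
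\begin{equation}\label{eq:Ga}
G_r^a\le\sum_{\Gamma\in\mathcal G_r}\prod_{x\in\Gamma}W_w(\omega(x)),\qquad\text{and hence}\qquad\E G_r^a\le C^r .
\end{equation}

Let $a=1$. Since $|\mathcal G_{2r}|\le C^r$, the first bound in \eqref{eq:Ga} and Proposition \ref{prop:escape}(c) show that $\E[G_{2r};\cB_r]$ is negligible. Lemma \ref{lem:speed} proves Theorem \ref{thm:Y}.

Let $a>2$, and choose $2<b'<b<a$. By H\"older's inequality, for $n\ge1$,
\[
\|Z_n\|_{L^b}\le C^{r_n}\P(\cB_{r_{n-1}})^{1/b-1/a}.
\]
This is summable, so $\E G^b<\infty$ by \eqref{eq:Z}. Under $P_{0,\omega}$, the number $N_x$ of visits to $x$ is dominated by a geometric variable of mean $G(x)$. Hence $\sup_xE_0N_x^b<\infty$. Since $\tau_1\le\sum_xN_x\one\{X^{*(1)}\ge\|x\|\}$, we get from \eqref{eq:radius} that
\[
\|\tau_1\|_{L^{b'}}\le C\sum_xP_0(X^{*(1)}\ge\|x\|)^{1/b'-1/b}<\infty .
\]
In an elliptic i.i.d.\ environment satisfying $(T')$, a moment of $\tau_1$ of order greater than two implies both the annealed \cite{Sz00} and the quenched \cite[Theorem 1.1]{BSS16} functional central limit theorem, with nondegenerate covariance. This proves Theorem \ref{thm:clt}.\qed

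\subsection{Proof of Theorem \ref{thm:iff}}
By \eqref{eq:zero}, (i) implies (ii). Since $(R+1)\eta_*>1$, Lemma \ref{lem:lines} shows that the shapes in (iii) are contained in $B_R$. So (ii) implies (iii).

Assume (iii). Let $\mathcal A$ consist of $\{0\}$ and the shapes in (iii), so that $\E G_A\le E_0T_A<\infty$ for $A\in\mathcal A$. The idea is to lower the outer walls of a deep trap until what remains belongs to $\mathcal A$. By $(R)_\eta$, this gains more in probability than it loses in depth.

Let $r\ge\max(R,1)$ and $\Gamma=\Gamma_{R,r}$, so that $|\Gamma|\le Cr$. Only finitely many shapes lie in $B_R$. So by Lemma \ref{lem:lines} there is $\rho>1$, independent of $r$, such that
\begin{equation}\label{eq:rho}
\per_\eta(A;\Gamma)\ge\rho\qquad\text{for every shape $A\notin\mathcal A$ with }0\in A\subset B_r .
\end{equation}

\smallskip\noindent\emph{Step 1: lowering the walls.}
Recall $h_r$, $\psi$ and $A_s$ from Section \ref{sec:local}. Let $H$ be the smallest $s\in[0,\log G_r)$ with $A_s\in\mathcal A$, and put $A=A_H$. If there is no such $s$, put $H=\log G_r$ and $A=\{0\}$. For $x\in\Gamma$ and $\eta(e)>0$ define
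\[
k(x,e)=\bigl\lfloor\bigl(\psi(x)\wedge H-\psi(x+e)\wedge H\bigr)_+\bigr\rfloor ,
\]
and set $k(x,e)=0$ otherwise. Write $|k|=\sum_{x,e}\eta(e)k(x,e)$. Since $\psi(0)\ge H$, we have $k(x,e)=0$ when $x+e=0$. So \eqref{eq:grad} gives $\omega(x,e)\le\ee^{-k(x,e)}$ for all $x,e$. The positive part above is the length of the set of $s\in[0,H)$ with $x\in A_s$ and $x+e\notin A_s$. Thus, by \eqref{eq:rho},
\begin{equation}\label{eq:k}
|k|\ge\int_0^H\per_\eta(A_s;\Gamma)\,ds-Cr\ge\rho H-Cr .
\end{equation}

For positive rates $q(x,e)$, let $G_A(q)$ denote $G_A$ for the walk whose jump probabilities are proportional to $q$. We claim that
\begin{equation}\label{eq:lower}
G_r\le\ee^HG_A(q)\qquad\text{both for }q=\ee^k\omega\text{ and for }q=\omega .
\end{equation}
This is trivial if $H=\log G_r$. Otherwise $A=\{h_r<\ee^{-H}\}$. Put $g=h_r\wedge\ee^{-H}$. For $x\in A$ we have
\begin{equation}\label{eq:flux}
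q(x,e)\bigl(g(x+e)-g(x)\bigr)\le\omega(x,e)\bigl(h_r(x+e)-h_r(x)\bigr).
\end{equation}
Indeed, if $x+e\in A$, then $k(x,e)=0$ and equality holds. If $x+e\notin A$, then $1\le q(x,e)/\omega(x,e)\le\ee^Hh_r(x+e)$. So the left side is at most
\[
\omega(x,e)\bigl(h_r(x+e)-\ee^Hh_r(x+e)h_r(x)\bigr),
\]
which is at most the right side.

Sum \eqref{eq:flux} over $e$. We find that $\ee^Hg$ is superharmonic for the $q$-walk on $A\setminus\{0\}$. It vanishes at $0$ and equals $1$ outside $A$, so it dominates the probability of leaving $A$ without visiting $0$. At $x=0$, \eqref{eq:flux} and \eqref{eq:h0} give $\sum_eq(0,e)g(e)\le1/G_r$, while $\sum_eq(0,e)\ge1$. Hence $1/G_A(q)\le\ee^H/G_r$, which is \eqref{eq:lower}.

\smallskip\noindent\emph{Step 2: the gain in probability.}
Fix a deterministic $A\in\mathcal A$, and a deterministic array $k$ of nonnegative integers on $\Gamma\times U$ which vanishes where $\eta(e)=0$. We claim that
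\begin{equation}\label{eq:gain}
\E\bigl[G_A(\ee^k\omega);\ \omega\le\ee^{-k}\text{ on }\Gamma\times U\bigr]\le C^r\ee^{-|k|}\,\E G_A .
\end{equation}
By Cramer's rule and the matrix-tree theorem, $G_A(q)$ is $\sum_eq(0,e)$ times a ratio of two homogeneous polynomials in $q$ with nonnegative coefficients, of degrees $|A|-1$ and $|A|$. So changing each rate by a factor in $[1/\lambda,\lambda]$ changes $G_A(q)$ by a factor at most $\lambda^{2|A|}$.

Let $y$ range over $\{1,\frac12,\frac14,\dots\}^{\Gamma\times U}$. Consider the events
\[
E_y=\{y/2<\ee^k\omega\le y\},\qquad E'_y=\{y/b\le\omega\le by\},
\]
where the inequalities hold coordinatewise on $\Gamma\times U$. The events $E_y$ partition the event in \eqref{eq:gain}. By \eqref{eq:R} and independence, $\P(E_y)\le b^{|\Gamma|}\ee^{-|k|}\P(E_y')$. Since $A\subset B_R\subset\Gamma$, we have $G_A(\ee^k\omega)\le CG_A(y)$ on $E_y$, and $G_A(y)\le CG_A(\omega)$ on $E'_y$. Each $\omega$ belongs to at most $C^{|\Gamma|}$ of the events $E'_y$. Summing over $y$ proves \eqref{eq:gain}.

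\smallskip\noindent\emph{Step 3: conclusion.}
Let $\delta=(\rho-1)/2$ and $\lambda=(1+\delta)/\rho<1$. By \eqref{eq:k} and \eqref{eq:lower},
\[
G_r\ee^{\delta H}\le C^r\ee^{\lambda|k|}G_A(\ee^k\omega).
\]
Sum over the possible values of $A$ and $k$, and use \eqref{eq:gain}. This gives
\[
\E\bigl[G_r\ee^{\delta H}\bigr]\le C^r\sum_k\ee^{-(1-\lambda)|k|}\le C^r,
\]
because the sum is a product of at most $Cr$ geometric series. In particular $\E G_r<\infty$.

Apply this at radius $2r$, and distinguish whether $H\le Nr$ or not. In the first case use \eqref{eq:lower} with $q=\omega$. For large $r$, Proposition \ref{prop:escape}(b) shows that $\cB_r$ is independent of the environment in $B_R$. Therefore
\[
\E[G_{2r};\cB_r]\le\ee^{Nr}\,\P(\cB_r)\sum_{A\in\mathcal A}\E G_A+C^r\ee^{-\delta Nr}.
\]
Since $N$ is arbitrary, the left side is negligible. Lemma \ref{lem:speed} gives (i). The last assertion of the theorem follows from \eqref{eq:zero}.\qed

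\section{Condition $(Y)_1$: sharpness and comparison with earlier criteria}\label{sec:sharp}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
For (i), take the weight of case (c). Then $W_w(\omega(0))=\prod_\sigma Q_\sigma^{-\alpha_\sigma}$, and $\kappa(w)=\sum_\sigma\alpha_\sigma$ by Lemma \ref{lem:few}.

For (ii), put $w(\sigma)=\alpha_\sigma$, $w(U\setminus\{e\})=\beta_e$, $w(U)=\max_e\beta_e$, and $w=0$ on all other sets. By \eqref{eq:W}, $W_w(\omega(0))$ is at most a constant times the largest of the eight integrands. The three sums in (ii) are the perimeters of the edges, the wedges and the square. So Lemma \ref{lem:few} gives $\kappa(w)\ge1$.
\end{proof}

We next compare with the earlier single-site conditions. Suppose that $w(I)=\sum_{e\in I}\alpha(e)$, and let $n_i(A)$ be the number of lines parallel to $e_i$ that meet $A$. Then
\begin{equation}\label{eq:add}
\per_w(A)\ge\sum_in_i(A)\bigl(\alpha(e_i)+\alpha(-e_i)\bigr),
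\end{equation}
with equality when $A$ is an edge. The numbers $n_i(A)$ increase with $A$, so
\[
\kappa(w)=2\sum_e\alpha(e)-\max_e(\alpha(e)+\alpha(-e)).
\]
Since $W_w(p)=\prod_ep(e)^{-\alpha(e)}$, condition $(E')_1$ implies $(Y)_1$.

\begin{proposition}
In dimension two, $(X)_a$ implies $(Y)_{a'}$ for some $a'>a$.
\end{proposition}
\begin{proof}
Among the requirements of $(X)_a$ are nonnegative exponents with $\sum_\sigma\alpha_\sigma>a$ such that $\E[Q_\sigma^{-\alpha_\sigma}Q_{\sigma'}^{-\alpha_{\sigma'}}]<\infty$ whenever $\sigma\ne\sigma'$ share a direction. Some direction $e$ has $\omega(0,e)\ge1/4$. The two orthants containing $e$ then have $Q_\sigma\ge1/4$, and the other two share the direction $-e$. Hence $\E\prod_\sigma Q_\sigma^{-\alpha_\sigma}<\infty$.
\end{proof}

Thus the edge and wedge inequalities of $(X)_a$, and all the integrals involving three directions, can be omitted from it.

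For $d\ge3$, admissibility is no restriction when $(E)_0$ holds and $\kappa(w)>1$. Indeed, replace $w$ by $(1-\theta)w+\theta\varepsilon\one_{\{I\ne\emptyset\}}$ with $\theta,\varepsilon$ small. This weight falls under case (b), and its integral is finite by H\"older's inequality.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Put $b(\emptyset)=0$, give $b(U)$ any positive value, and define $W_b$ by the integral in \eqref{eq:W}. The choice of $b(U)$ affects $W_b$ only by a bounded factor. Since $\sum_{e\in I}p(e)$ is comparable to $\max_{e\in I}p(e)$, the density of $\omega(0)$ is comparable to $W_b(p)^{-1}\prod_ep(e)^{-1}$. On the region where $p(f)$ is the largest coordinate, the variables $t_e=-\log p(e)$, $e\ne f$, therefore have a density comparable to $1/W_b$. For $\theta<1$,
\[
W_w^\theta/W_b\le CW_b^{\theta-1}\le C\exp\bigl(-c\max_et_e\bigr).
\]
So $\E W_{\theta w}(\omega(0))<\infty$. If $\kappa(w)>1$, Theorem \ref{thm:Y} applies with $\theta=1/\kappa(w)$.

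Suppose instead that $\per_w(A)\le1$ for a shape $A\ni0$. Let $\emptyset\ne J\subsetneq U$ and let $s$ be small. The probability that $\omega(0,e)\in[s/2,s]$ for $e\in J$, and $\omega(0,e)\ge1/(4d)$ for the other directions, is at least $cs^{b(J)}$. Hence $\P(Q_I\le s)\ge cs^{w(I)}$ for $\emptyset\ne I\subsetneq U$. By independence, with probability at least $cs$ every jump out of $A$ has probability at most $s$. In that case $E_{0,\omega}T_A\ge1/(2ds)$. So $E_0T_A=\infty$, and the speed is zero by \eqref{eq:zero}.

For the last statement, let $w$ be any weight with $\kappa(w)<1$. Put $b=w+\varepsilon$ on nonempty sets, with $\varepsilon>0$ so small that $\kappa(b)<1$. M\"obius inversion provides exponents $\gamma_I$ giving this $b$. Let $\nu$ be the corresponding law. It satisfies $(E)_0$, and it integrates $W_w$ because $W_w/W_b=(\min_ep(e))^\varepsilon$.

Let $\nu_0$ be a uniformly elliptic law with bounded density whose drift in direction $e_1$ is bounded below by a positive constant. The laws $(1-\delta)\nu_0+\delta\nu$, $0<\delta<1$, have densities comparable to that of $\nu$, and their negative moments are bounded uniformly in $\delta$. Under $\nu_0$ the probability in $(P)^{e_1}_M$ decays exponentially in $L$. For a fixed box, that probability is continuous in $\delta$. So $(P)^{e_1}_M$ holds with $M=15d+5$ for small $\delta$, and hence so does $(T')|e_1$. The speed is zero by the first part.
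\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
We first check $(R)_\eta$ for $\eta(e)=\lambda a_e$ with any $\lambda\in(0,1)$. Potter's bounds for regularly varying functions give $F_e(\theta s)\le C\theta^{\eta(e)}F_e(s)$ for $s,\theta\in(0,1]$. Since $\sum_f\xi_f\le2d$, the left side of \eqref{eq:R} is at most
\[
\prod_eF_e(4d\theta_ey_e)\le C\prod_e\theta_e^{\eta(e)}F_e(y_e).
\]
It vanishes unless $\max_ey_e\ge1/(4d)$, so assume this. Choose $b'$ with $F_e(s/b')\le F_e(s)/2$ for all $e$ and all $s\le1$. The event that $y_e/b'<\xi_e\le y_e$ for all $e$ has probability at least $2^{-2d}\prod_eF_e(y_e)$. On it, $1/(4db')\le\sum_f\xi_f\le2d$. So \eqref{eq:R} holds for large $b$.

For the edge $A=\{0,e\}$, the mean $E_{0,\omega}T_A$ is comparable to the reciprocal of the largest probability of a jump out of $A$. Also $\P(Q_{U\setminus\{e\}}\le s)$ is comparable to $\prod_{f\ne e}F_f(s)$. Thus \eqref{eq:indep} says exactly that all edges have integrable exit times. It is necessary by \eqref{eq:zero}.

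Conversely, \eqref{eq:indep} forces $\per_a(A)\ge1$ for every edge $A$, where $a$ is the additive weight given by the $a_e$. Adding a third site to an edge increases some $n_i$. So by \eqref{eq:add}, every larger shape has $\per_a(A)\ge1+\min_ea_e$. For $\lambda$ close to $1$, the only shapes in Theorem \ref{thm:iff}(iii) are therefore edges, and that theorem applies.
\end{proof}

We finish with two examples which the earlier criteria do not cover.

\smallskip\noindent\emph{A critical example.}
In Corollary \ref{cor:indep}, let $a=1/(4d-2)$ and let $F_e(s)$ be comparable to $s^a(\log1/s)^{-\lambda}$ near $0$. As in the proof of Corollary \ref{cor:sharp}, $(T')$ can be arranged by giving each $\xi_e$ an atom of mass close to one, with the atoms placed so as to create a drift. The walk is ballistic if and only if $\lambda>a$. For $\lambda>1$ ballisticity also follows from Theorem \ref{thm:Y}, with $w(I)=a|I|$. Here $E_0T_{B_1}^{1+\varepsilon}=\infty$ for every $\varepsilon>0$, so $(B)$, $(K)_1$, $(X)_1$ and $(E')_1$ all fail.

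\smallskip\noindent\emph{An example without $(E)_0$.}
Suppose only that the environment is elliptic, that $\omega(0,e_1)\ge2\omega(0,-e_1)$, and that $\E[1/\max_{i\le d}\omega(0,e_i)]<\infty$. This allows every jump probability to have no negative moment.

Under $P_0$, the step taken on the first visit to a site is $\pm e_1$ with a fixed positive probability, independently of the past. Given $\omega$ and the past, each step $\pm e_1$ equals $+e_1$ with probability at least $2/3$. At time $n$ the walk has visited more than $\|X_n\|$ sites. By Azuma's inequality, outside an event of probability $C\ee^{-cL}$ we have $X_n\cdot e_1\ge c\|X_n\|$ whenever $\|X_n\|\ge L$. This gives $(T')|e_1$. Corollary \ref{cor:explicit}(i), with a single orthant, shows that the walk is ballistic.

\end{document}
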